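\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,latexsym}

\numberwithin{equation}{section}

\newcommand{\ol}{\overline}
\newcommand{\mloc}{M_{\text{\rm loc}}(A)}
\newcommand{\Mloc}[1]{M_{\text{\rm loc}}({#1})}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\BH}{\mathcal{B}(H)}

\def\C*{{\sl C*}-algebra}
\def\AF/{{\sl A\kern-.5pt F}-algebra}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title{A second local multiplier algebra from weighted words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Ara and Mathieu that
$\Mloc\mloc$ can be strictly larger than $\mloc$ for a unital, primitive \AF/~$A$.
Both the algebra and a projection outside $\mloc$ are written down explicitly.
\end{abstract}

\maketitle

\baselineskip=15pt

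\section{Introduction}\label{sec:intro}

Let $A$ be a \C*. The multiplier algebras $M(I)$ of the closed essential ideals $I$
of $A$ form a directed system under restriction, whose limit $\mloc$ is known as the
{\it local multiplier algebra\/} of~$A$; the standard reference is~\cite{AMbook}.
The construction goes back to Pedersen~\cite{ped}, who asked whether the canonical
inclusion
\[
\mloc\subseteq\Mloc\mloc
\]
is always an equality. Somerset~\cite{somer} proved that it is, provided $A$ is unital
and separable and its primitive spectrum has a dense $G_\delta$ subset consisting of
closed points. The first negative answer is due to Ara and Mathieu
\cite[Theorem~1.1]{AM06}, and it is their theorem that we prove here.

\begin{theor}\label{thm:main}
For suitable unital, primitive \AF/s\/ $A$, the inclusion of\/ $\mloc$ in\/
$\Mloc\mloc$ is proper.
\end{theor}

In \cite{AM06} the algebra is specified by a monoid of continuous functions. It is then
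analysed by means of intervals in that monoid, Elliott's classification theorem and
Lin's theorem on multiplier algebras of real rank zero. More accessible counterexamples
to Pedersen's question were found later: $C[0,1]\otimes K(\ell^2)$ in \cite{AFM}
and~\cite{AM08}, and a large class of tensor products in~\cite{AM11};
see~\cite{mathieu} for a survey. None of these is prime, and we know of no other
treatment of Theorem~\ref{thm:main}.

The outline of our argument is borrowed from~\cite{AM06}. One takes a cofinal sequence
of ideals $I_n$ and a sequence of orthogonal corners of~$A$, puts into the $n$th corner
a projection which multiplies $I_{n+1}$ but is far from $M(I_n)$, and adds these up.
The difficulty is to show that the sum $p$ multiplies an essential ideal of $\mloc$,
namely the one generated by a fixed projection $e\in A$. Here we proceed differently.
In a certain finite-dimensional representation, the $n$th corner has much larger rank
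than~$e$. We assemble $p$ from Jones projections~\cite{jones} which excise, in the sense
of~\cite{AAP}, the corresponding normalised trace on the corner. Comparing the two ranks
shows that, for each multiplier $b$ of~$I_k$, the product $pbe$ hardly changes if we keep
only finitely many Jones projections in each corner from the $k$th on. What is kept is
again a multiplier of~$I_k$.

Section~\ref{sec:words} contains the construction and the rank estimate, and
Section~\ref{sec:multi} the proof of the theorem. We use no {\sl K}-theory, injective
envelopes or sheaves, and no result of~\cite{AM06}. Apart from first principles we need
two textbook facts: a separable prime \C* is primitive \cite[4.3.6]{pedbook}, and the
multiplier algebra of a non-degenerate \C* $C\subseteq\BH$ is
$\{x\in\BH\mid xC+Cx\subseteq C\}$ \cite[Section~3.12]{pedbook}.
Section~\ref{sec:remarks}, on which the proof does not depend, comments on the examples
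and on a difficulty with the strict convergence argument in the arXiv version
of~\cite{AM06}.

\section{Words}\label{sec:words}

In this section we define the \AF/, find a cofinal sequence of ideals in it and
introduce the projections from which $p$ will be built.

Put $N_0=1$ and, recursively for $n\geq1$, choose an integer $d_n$ and define $N_n$ so
that
\begin{equation}\label{eq:growth}
d_n\geq4^nN_{n-1}\qquad\text{and}\qquad N_n=\sum_{j=1}^n d_jN_{n-j}.
\end{equation}
Note that $d_{n+1}\geq N_n\geq d_n$. Take an alphabet with $d_n$ letters
$c_{n,1},\ldots,c_{n,d_n}$ of {\it weight\/}~$n$ for each $n\geq1$. The weight $|\mu|$ of
a finite word $\mu$ is the sum of the weights of its letters. Sorting words by their
first letter, we see that the set $W_n$ of words of weight $n$ has $N_n$ elements;
$W_0$ consists of the empty word.

Choose isometries $s_c$ on a Hilbert space~$H\neq0$, one for each letter~$c$, such that
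$H$ is the orthogonal sum of their ranges. We abbreviate $s_{c_{n,i}}$ to $s_{n,i}$, and
write $s_\mu$ for the product of the isometries along the word~$\mu$, with
$s_\emptyset=1$. Then $s_\beta^*s_\mu=0$ unless one of $\beta$, $\mu$ is an initial
segment of the other, and $s_\beta^*s_{\beta\gamma}=s_\gamma$. In particular, the
$s_\mu$, $\mu\in W_n$, have orthogonal ranges, so
\[
A_n=\operatorname{span}\{s_\mu s_\nu^*\mid\mu,\nu\in W_n\}
\]
is a copy of the matrix algebra $M_{N_n}$. The same rules give
$A_mA_n+A_nA_m\subseteq A_n$ for $m\leq n$. Hence $F_l=A_0+\cdots+A_l$ is a
finite-dimensional \C* containing~$1$,
\[
A=\ol{\bigcup\nolimits_{l\geq0}F_l}
\]
is a unital \AF/, and $I_k=\ol{\sum_{n\geq k}A_n}$, $k\geq0$, is a decreasing sequence of
closed ideals of~$A$.

\begin{lem}\label{lem:ideals}
Each\/ $I_k$ acts non-degenerately on\/~$H$, and every non-zero closed ideal of\/ $A$
contains some\/~$I_k$. Consequently, $A$ is primitive.
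\end{lem}

\begin{proof}
The projections $s_\mu s_\mu^*$, where $\mu$ runs through the words with $k$ letters, lie
in $I_k$ and have strong sum~$1$. This proves the first claim.

Let $J$ be a non-zero closed ideal. The quotient map $A\to A/J$ cannot be isometric on
every~$F_l$, so there is a non-zero $a\in J\cap F_l$ for some~$l$. Since $I_l$ is
non-degenerate, $aA_k\neq0$ for some $k\geq l$. As $aA_k\subseteq J\cap A_k$ and $A_k$ is
simple, $A_k\subseteq J$. For $n>k$, take $\mu\in W_k$ and a letter $c$ of weight $n-k$.
Then $s_{\mu c}s_{\mu c}^*\leq s_\mu s_\mu^*$ is a non-zero element of $J\cap A_n$, whence
$A_n\subseteq J$. Thus $I_k\subseteq J$. It follows that the separable algebra $A$ is
prime, and therefore primitive.
\end{proof}

We next let $A$ act on the words of a fixed weight. Matrices in $M_{N_n}$ are indexed
by~$W_n$.

\begin{lem}\label{lem:reps}
For each\/ $n\geq0$ there is a unital *-homomorphism\/ $\pi_n\colon A\to M_{N_n}$ such that
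\begin{equation}\label{eq:pi}
a\,s_\mu s_c=\sum_{\nu\in W_n}\pi_n(a)_{\nu\mu}\,s_\nu s_c
\end{equation}
whenever\/ $a\in F_l$, $\mu\in W_n$ and\/ $c$ is a letter with\/ $|c|>l$.
\end{lem}

\begin{proof}
Let $a=s_\alpha s_\beta^*$ with $|\alpha|=|\beta|\leq l$. The letter $c$ cannot occur
in~$\beta$. Therefore $as_\mu s_c=s_{\alpha\gamma}s_c$ if $\mu=\beta\gamma$, and
$as_\mu s_c=0$ if $\beta$ is not an initial segment of~$\mu$. By linearity,
\eqref{eq:pi} holds for every $a\in F_l$ with a scalar matrix $\pi_n(a)$ that does not
depend on~$c$. The isometries $s_\nu s_c$, $\nu\in W_n$, have orthogonal ranges, so
$\pi_n(a)_{\nu\mu}1=(s_\nu s_c)^*a\,s_\mu s_c$. This formula and \eqref{eq:pi} show that
$\pi_n$ is well defined on $\bigcup_lF_l$ and is a unital *-homomorphism. It is
contractive on each~$F_l$ and hence extends to~$A$.
\end{proof}

For $1\leq n\leq m$ put
\[
w_{n,m}=\frac1{\sqrt{d_n}}\sum_{i=1}^{d_n}s_{n,i}\,s_{m,i}
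\qquad\text{and}\qquad p_{n,m}=w_{n,m}^{}w_{n,m}^*\in A_{n+m};
\]
this makes sense because $d_n\leq d_m$. The $w_{n,m}$ are isometries with mutually
orthogonal ranges. We shall also use the projections
\[
e=s_{1,1}^{}s_{1,1}^*\in A_1,\qquad
e_n=\sum_{i=1}^{d_n}s_{n,i}^{}s_{n,i}^*\in A_n,\qquad
q_{n,r}=\sum_{m\geq r}p_{n,m}\quad(r\geq n),
\]
the last sum being taken in the strong operator topology. Observe that
$e_nw_{n,m}=w_{n,m}$, so that $q_{n,r}\leq e_n$.

The following is the only place where the growth condition in \eqref{eq:growth} enters
an estimate.

\begin{prop}\label{prop:excision}
Let\/ $n\geq1$.
\begin{itemize}
\item[(i)] For every\/ $a\in A$, the sequence\/ $(w_{n,m}^*a\,w_{n,m}^{})_{m\geq n}$
           converges in norm.
\item[(ii)] For every\/ $v\in Ae$ we have\/
           $\lim_{r\to\infty}\|q_{n,r}v\|\leq2^{-n}\|v\|$.
\end{itemize}
\end{prop}

\begin{proof}
Define a state on $A$ by $\varphi_n(a)=d_n^{-1}\sum_c\pi_n(a)_{cc}$, where $c$ runs through
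the $d_n$ one-letter words in~$W_n$. Let $a\in F_l$ and $m,m'>\max\{l,n\}$.
By~\eqref{eq:pi},
\[
w_{n,m'}^*a\,w_{n,m}^{}
=\frac1{d_n}\sum_{i,j=1}^{d_n}\pi_n(a)_{c_{n,j},\,c_{n,i}}\;s_{m',j}^*s_{m,i}^{}
=\delta_{m,m'}\,\varphi_n(a)1.
\]
In particular, $q_{n,r}aq_{n,r}=\varphi_n(a)q_{n,r}$ for $r>\max\{l,n\}$. Since
$\bigcup_lF_l$ is dense, we obtain, for every $a\in A$,
\[
\lim_{m\to\infty}w_{n,m}^*a\,w_{n,m}^{}=\varphi_n(a)1
\qquad\text{and}\qquad
\lim_{r\to\infty}\|q_{n,r}aq_{n,r}\|=|\varphi_n(a)|.
\]
The first identity gives~(i). The matrix $\pi_n(e)$ is the diagonal projection onto the
words in $W_n$ that begin with~$c_{1,1}$, and there are $N_{n-1}$ of these. If $v\in Ae$,
then $v^*v\leq\|v\|^2e$. The second identity, applied to $a=vv^*$, therefore yields
\[
\lim_{r\to\infty}\|q_{n,r}v\|^2
\leq\frac{\Tr\pi_n(vv^*)}{d_n}
=\frac{\Tr\pi_n(v^*v)}{d_n}
\leq\frac{N_{n-1}}{d_n}\,\|v\|^2\leq4^{-n}\|v\|^2.\qedhere
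\]
\end{proof}

\section{Multipliers}\label{sec:multi}

We now pass to the multiplier algebras, all of which we realise on~$H$.
By Lemma~\ref{lem:ideals}, the ideals $I_k$ are essential and cofinal among the closed
essential ideals of~$A$, and
\[
M(I_k)=\{x\in\BH\mid xI_k+I_kx\subseteq I_k\}.
\]
A multiplier of $I_k$ multiplies every closed ideal of~$I_k$. Thus
$M(I_k)\subseteq M(I_{k+1})$, and these inclusions are the restriction maps. As a result,
\[
B=\ol{\bigcup\nolimits_{k\geq1}M(I_k)}\subseteq\BH
\]
is the local multiplier algebra of~$A$.

For a set $S$ of pairs $(n,m)$ with $1\leq n\leq m$, let $p_S$ be the projection
$\sum_{(n,m)\in S}p_{n,m}$ in $\BH$. We call $\{m\mid(n,m)\in S\}$ the $n$th {\it row\/}
of~$S$.

\begin{lem}\label{lem:rows}
Let\/ $k\geq1$. If the\/ $n$th row of\/ $S$ is finite for every\/ $n\geq k$, then\/
$p_S\in M(I_k)$.
\end{lem}

\begin{proof}
Let $|\mu|=|\nu|\geq k$. If $p_{n,m}s_\mu\neq0$, then the first letter of $\mu$ has
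weight~$n$ and the second letter, if there is one, has weight~$m$. If there is none, then
$n=|\mu|\geq k$ and the $n$th row is finite. In either case $p_{n,m}s_\mu\neq0$ for only
finitely many $(n,m)\in S$, and so $p_Ss_\mu s_\nu^*\in I_k$. Hence $p_SI_k\subseteq I_k$,
and $I_kp_S\subseteq I_k$ follows by taking adjoints.
\end{proof}

After multiplication by an element of $Be$, infinite rows do no harm.

\begin{prop}\label{prop:multiplies}
For every\/ $S$ we have\/ $p_SBe\subseteq B$.
\end{prop}

\begin{proof}
It suffices to show that $p_Sbe\in B$ for each $b\in\bigcup_kM(I_k)$ with $\|b\|\leq1$.
Let $k\geq1$ be any index with $b\in M(I_k)$. For $n\geq k$ we have $e_n\in I_k$, hence
$e_nbe\in Ae$. By Proposition~\ref{prop:excision}\,(ii), there is $r_n\geq n$ such that
\[
\|q_{n,r_n}be\|=\|q_{n,r_n}(e_nbe)\|\leq2^{1-n}.
\]
Let $S'$ be obtained from $S$ by deleting all pairs $(n,m)$ with $n\geq k$ and
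$m\geq r_n$. Then $p_{S'}\in B$ by Lemma~\ref{lem:rows}, and
$p_S-p_{S'}\leq\sum_{n\geq k}q_{n,r_n}$. Therefore
\[
\operatorname{dist}(p_Sbe,B)\leq\|(p_S-p_{S'})be\|
\leq\sum_{n\geq k}\|q_{n,r_n}be\|\leq2^{2-k}.
\]
Since $k$ can be taken arbitrarily large, $p_Sbe\in B$.
\end{proof}

From now on, let $p=p_S$ where $S$ consists of all pairs $(n,m)$ with $m$ even.

\begin{lem}\label{lem:outside}
The distance from\/ $p$ to\/ $B$ is at least\/~$1/2$.
\end{lem}

\begin{proof}
Let $b\in M(I_n)$ for some $n\geq1$. Then $e_nb\in A$, so by
Proposition~\ref{prop:excision}\,(i) the operators
$w_{n,m}^*b\,w_{n,m}^{}=w_{n,m}^*(e_nb)w_{n,m}^{}$ converge to some $y$ as $m\to\infty$.
On the other hand, $w_{n,m}^*p\,w_{n,m}^{}$ equals $1$ for even $m$ and $0$ for odd~$m$.
Thus both $\|1-y\|$ and $\|y\|$ are at most $\|p-b\|$, whence $\|p-b\|\geq1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
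The algebra $A$ is a unital, primitive \AF/ and $B=\mloc$. Let $J$ be the closed linear
span of $BeB$. By Lemma~\ref{lem:ideals}, $J\cap A$ contains some~$I_k$. Hence $J$ acts
non-degenerately on~$H$, it is an essential ideal of~$B$, and $B\subseteq M(J)\subseteq\BH$.
For $b,b'\in B$, Proposition~\ref{prop:multiplies} gives
\[
p\,beb'=(pbe)\,e\,b'\in J.
\]
So $pJ\subseteq J$ and, as $p$ is self-adjoint, $p\in M(J)$. By Lemma~\ref{lem:outside},
$p\notin B$. Consequently,
\[
\mloc=B\subsetneq M(J)\subseteq\Mloc B=\Mloc\mloc.\qedhere
\]
\end{proof}

\section{Remarks on the Construction}\label{sec:remarks}

Algebras like $A$ have been studied before for other purposes. The isometries $s_c$
generate the Cuntz algebra~$\mathcal O_\infty$, and $A$ is the fixed point algebra of the
quasi-free circle action $s_c\mapsto z^{|c|}s_c$; for such actions see~\cite{katsura}.
The representation $\pi_n$ vanishes on $I_{n+1}$ and is injective on~$A_n$. Hence
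$I_n/I_{n+1}\cong M_{N_n}$ and $A/I_k\cong\bigoplus_{n<k}M_{N_n}$. By
Lemma~\ref{lem:ideals}, $A$ is thus one of the residually finite-dimensional just-infinite
\C*s introduced by Grigorchuk, Musat and R{\o}rdam~\cite{GMR}, and its finite-dimensional
irreducible representations have dimensions $N_0<N_1<\cdots$. These numbers determine the
sequence $(d_n)$. The admissible choices in \eqref{eq:growth} therefore give continuum many
non-isomorphic examples for Theorem~\ref{thm:main}.

In Proposition~\ref{prop:multiplies} the approximating projection $p_{S'}$ depends on~$b$.
One might hope instead to sum the corners in the strict topology of~$M(J)$. The next
observation shows that this is impossible, even for projections in~$A$.

\begin{prop}\label{prop:not-strict}
Let\/ $D$ be a prime \AF/, let\/ $I'\subseteq I$ be non-zero closed ideals of\/~$D$, and
let\/ $f\in D\setminus I'$ be a projection. Suppose that\/ $(g_j)$ is a sequence of
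non-zero, mutually orthogonal projections in\/ $I$ whose sum converges strictly in\/
$M(I)$. Then\/ $\sum_jg_j$ does not converge strictly in\/ $M(K)$, where\/ $K$ is the closed
ideal of\/ $\Mloc D$ generated by\/~$f$.
\end{prop}

\begin{proof}
The \AF/ $fI'f$ is non-zero, since $D$ is prime. It has no unit: a unit $f'$ would satisfy
$(f-f')I'(f-f')=0$, forcing $f=f'\in I'$. So it has a strictly increasing approximate
identity $(f_j)$ of projections. By primeness, we can choose elements
$v_j\in g_jD(f_{j+1}-f_j)\subseteq I'$ of norm one. Their finite sums have norm one and,
for $a\in I'$ and $i\leq i'$,
\[
\Bigl\|\sum_{j=i}^{i'}v_ja\Bigr\|\leq\|(f-f_i)a\|
\qquad\text{and}\qquad
\Bigl\|a\sum_{j=i}^{i'}v_j\Bigr\|\leq\Bigl\|a\sum_{j=i}^{i'}g_j\Bigr\|.
\]
Both bounds tend to $0$ as $i\to\infty$, so $v=\sum_jv_j$ exists in $M(I')$. Now
$v=vf\in K$, while $\|g_jv\|=\|v_j\|=1$ for all~$j$.
\end{proof}

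This conflicts with Proposition~3.3 in the arXiv version of~\cite{AM06}, which asserts
strict convergence of just such a series. (In the notation used there, take $f=p_0$,
$g_j=h_j''$, $I=I_0$ and $I'=I_k$ with $k$ large.) The problem appears to lie in the proof
of Lemma~3.4 there, where a homomorphism of \AF/s is taken to be surjective because it
induces an isomorphism of their invariants. We have not consulted the journal version, and
we make no claim about whether the particular algebras of \cite{AM06} satisfy
$\Mloc\mloc\neq\mloc$. The theorem itself holds as stated by Ara and Mathieu, by the proof
given above.

\end{document}
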